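# A short proof of the description of the radical of $\ell^1(S^*)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dales, Strauss, Zelenyuk and Zelenyuk described the Jacobson radical of $\ell^1(\beta S\setminus S)$ for every countable, cancellative, abelian semigroup $S$. The hard part is to show that radical elements are supported in the smallest ideal of $\beta S$. We prove this by an averaging over characters, one recursive choice of disjoint clopen sets, and the triangle inequality.

## 1. The theorem and earlier work

Throughout, $S$ is a countable, cancellative, abelian semigroup, written multiplicatively. Let $\beta S$ be its Stone–Čech semigroup compactification and put $S^*=\beta S\setminus S$. We assume that $S$ is infinite, since otherwise $S^*$ is empty. Let $K$ be the smallest ideal of $\beta S$, which is also the smallest ideal of $S^*$.

We write convolution in $\ell^1(\beta S)$ as juxtaposition and identify $p\in\beta S$ with the point mass $\delta_p$. A dot, as in $w\cdot f$, denotes a *pointwise* product. The Jacobson radical of an algebra $A$ is $J(A)$.

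**Theorem** ([DSZZ, Theorem 6.2]). *Let $A=\ell^1(S^*)$. Then*
$$
J(A)=\{f\in A:\ \operatorname{supp}f\subseteq K\ \text{ and }\ pfq=0\ \text{ for all }p,q\in K\}.
$$
*Moreover $J(A)^3=0$. In particular, $(gf)^3=0$ for all $f\in J(A)$ and $g\in A$.*

The paper [DSZZ] also treats $A=\ell^1(\beta S)$ and the algebra $A=\mathbb CS^*$ of finitely supported functions. Our proof covers all three at once. From now on $A$ is any one of them and $J=J(A)$.

### The earlier proof

The only earlier proof I know is the one in [DSZZ]. Nearly all of it is devoted to the inclusion $\operatorname{supp}f\subseteq K$ for $f\in J$.

Let $G$ be the group of quotients of $S$, and let $X\subseteq S^*\setminus K$ be countable. Adapting [HS, Theorems 6.56 and 6.57], the authors find a cancellable $u\in S^*$ such that each $ux$ with $x\in X$ is right cancellable in $\beta G$, and such that $(\beta G)ux$ and $(\beta G)uy$ are disjoint for $x,y\in X$ unless $x\in Gy$ [DSZZ, Lemmas 4.4–4.6 and Theorem 4.7]. This uses five results from [HS]:

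- nonempty $G_\delta$ subsets of $S^*$ have nonempty interior (Theorem 3.36);
- if two countable subsets of $\beta S$ have intersecting closures, then one meets the closure of the other (Theorem 3.40, applied four times in nested case distinctions);
- a comparison theorem for intersecting principal left ideals (Corollary 6.20);
- a characterization of right cancellable ultrafilters (Theorem 8.18);
- the cancellable ultrafilters contain a dense open subset of $S^*$ (Theorem 8.34).

They then prove unique factorization, modulo $G$, for words in the elements $ux$, and use it to transfer quasi-nilpotence to $\ell^1(G)$ [DSZZ, Theorem 5.1]. For later results on right cancellable elements in non-minimal left ideals, see [HS2].

### What is new

The contribution is a simpler proof of the inclusion $\operatorname{supp}f\subseteq K$. It uses none of those five results, no passage to $\beta G$, and no analysis of words. There are three steps.

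1. Invariance of the radical under automorphisms lets us assume at the outset that no two points of $\operatorname{supp}f$ are translates of each other (Lemma 1).
2. For a finite set $F$ of such points outside $K$, we construct $u$ together with an explicit left inverse of the map $(p,y)\mapsto puy$ on $\beta S\times F$ (Lemma 2). This gives cancellation and disjointness simultaneously, with no cases.
3. Right multiplication by $uf$ is then bounded below modulo $\ell^1(K)$, so $uf$ is not quasi-nilpotent. A lower bound survives small perturbations, which is why a finite $F$ suffices.

Some ideas are borrowed. Multiplying by a suitable $u$, found with the help of the left ideals $(\beta S)qy$ for $q\in K$, comes from [DSZZ] and [HS]. The link between discrete orbits and right cancellation is classical [HS, Chapter 8]. Using characters to show that a radical is homogeneous is a standard device for graded algebras and crossed products; see, for example, [DKM]. The easy remainder of the theorem (Steps 2 and 3 of Section 4) is essentially as in [DSZZ, Theorem 6.1], and is included in full.

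## 2. Background

We use the following textbook facts.

**(A) The semigroup $\beta S$** [HS, Chapters 3 and 4]. The space $\beta S$ is compact Hausdorff and has a base of clopen sets. Its subset $S$ is dense and consists of isolated points. Every map from $S$ to a compact Hausdorff space extends continuously to $\beta S$. The maps $p\mapsto pq$ for $q\in\beta S$, and $p\mapsto sp$ for $s\in S$, are continuous. Homomorphisms from $S$ to the circle group $\mathbb T$ extend to homomorphisms on $\beta S$. Since $S$ is cancellative, $S^*$ is an ideal.

**(B) The smallest ideal** [HS, Chapters 1 and 2]. If $z\in K$, then $z\in Kz$. If $p,q\in K$, then $p(\beta S)q$ is a group, being the intersection of a minimal right ideal and a minimal left ideal.

**(C) The radical** [D, Chapters 1 and 2]. The radical of an algebra is an ideal, is invariant under automorphisms, and contains every nilpotent ideal. The radical of a Banach algebra is closed. If $B$ is any subalgebra of a Banach algebra and $b\in J(B)$, then $\|b^n\|^{1/n}\to0$.

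Call $z\in\beta S$ *right cancellable* if $p\mapsto pz$ is injective on $\beta S$. Each $s\in S$ is central and right cancellable. Indeed, $sp=ps$ by continuity in $p$, and a left inverse of the injection $t\mapsto ts$ on $S$ extends continuously to a left inverse of $p\mapsto ps$.

We shall use the following observation twice:
$$
\text{if $z$ is right cancellable, then}\quad pz\in K\iff p\in K. \tag{1}
$$
If $pz\in K$, then (B) gives $pz=epz$ for some $e\in K$, so $p=ep\in K$. The converse holds because $K$ is an ideal.

## 3. Two lemmas

Call a set $Z\subseteq\beta S$ *free* if the map $(s,y)\mapsto sy$ is injective on $S\times Z$. Subsets of free sets are free.

**Lemma 1.** *Let $f\in J$ and $x\in\beta S$. There is a free set $Z$ containing $x$ such that $1_Z\cdot f\in J$.*

*Proof.* Since $S$ is countable and embeds in an abelian group, there are homomorphisms $\chi_1,\chi_2,\ldots:S\to\mathbb T$ that separate the points of $S$. We may take $\chi_1=1$. Extend them to $\beta S$ and put
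$$
Z=\{y\in\beta S:\ \chi_j(y)=\chi_j(x)\text{ for all }j\},
\qquad
w=\sum_{j\ge1}2^{-j}\,\overline{\chi_j(x)}\,\chi_j .
$$
Suppose that $sy=tz$ with $s,t\in S$ and $y,z\in Z$. Then $\chi_j(s)=\chi_j(t)$ for all $j$, so $s=t$, and hence $y=z$. Thus $Z$ is free.

On $Z$ we have $w=1$. Off $Z$ we have $|w|<1$, because there $w$ is an average of points of $\mathbb T$ that are not all equal. By dominated convergence, $w^n\cdot f\to1_Z\cdot f$ in norm, where $w^n$ is the pointwise power.

The space $\{h\in J:\operatorname{supp}h\subseteq\operatorname{supp}f\}$ is closed in $\ell^1(\beta S)$; when $A=\mathbb CS^*$, this is because it is finite-dimensional. It is invariant under each map $h\mapsto\chi_j\cdot h$, since these maps are automorphisms of $A$. Hence it is invariant under $h\mapsto w\cdot h$. It therefore contains every $w^n\cdot f$, and also their limit. ∎

**Lemma 2.** *Let $F\subseteq\beta S\setminus K$ be finite, nonempty and free. There is $u\in S^*$ such that $(p,y)\mapsto puy$ is injective on $\beta S\times F$.*

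*Proof.* Fix $q\in K$ and put $L=\bigcup_{y\in F}(\beta S)qy$. This is a compact subset of $K$. By (1), the set $SF=FS$ misses $K$, so it misses $L$. Enumerate $S$, and let $S_n$ consist of its first $n$ elements.

We recursively choose $a_n\in S$ and clopen sets $V(n,s,y)$ with
$$
sa_ny\in V(n,s,y)\subseteq\beta S\setminus L
\qquad(n\ge1,\ s\in S_n,\ y\in F),
$$
in such a way that sets with different triples $(n,s,y)$ are disjoint.

At stage $n$, let $V$ be the union of the finitely many sets already chosen. The set $\{a\in\beta S:\ S_naF\cap V=\emptyset\}$ is open by (A). It contains $q$, because $S_nqF\subseteq L$. So it contains some $a_n\in S$. The finitely many points $sa_ny$, for $(s,y)\in S_n\times F$, lie outside the closed set $V\cup L$. They are distinct because $F$ is free and $S$ is cancellative. Choose pairwise disjoint clopen neighbourhoods $V(n,s,y)$ of them that miss $V\cup L$. This completes the recursion.

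Define $\pi:S\to\beta S\times F$ to have the value $(s,y)$ on each set $S\cap V(n,s,y)$, and arbitrary values elsewhere. Extend $\pi$ continuously to $\beta S$. The extension equals $(s,y)$ throughout $V(n,s,y)$. So, for fixed $s\in S$ and $y\in F$,
$$
\pi(sa_ny)=(s,y)\quad\text{for all large }n.
$$
Let $u$ be a cluster point of the sequence $(a_n)$. The disjointness of the neighbourhoods shows that the $a_n$ are distinct, so $u\in S^*$. Continuity of $a\mapsto\pi(say)$ gives $\pi(suy)=(s,y)$ for all $s\in S$. Continuity of $p\mapsto\pi(puy)$ then gives
$$
\pi(puy)=(p,y)\qquad(p\in\beta S,\ y\in F).
$$
Thus $\pi$ is a left inverse of the map in the statement. ∎

## 4. Proof of the theorem

Let $I$ be the set on the right-hand side of the formula in the theorem.

**Step 1: every $f\in J$ is supported in $K$.** For $h\in\ell^1(\beta S)$, put
$$
N(h)=\sum_{p\notin K}|h(p)|.
$$
This is a seminorm with $N(h)\le\|h\|$. Since $K$ is an ideal, $N(gh)\le N(g)N(h)$.

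Suppose that $f\in J$ and $f(x)\ne0$ for some $x\notin K$. By Lemma 1, we may assume that $\operatorname{supp}f$ is free. Since $N(f)>0$, we can choose a finite set $F\subseteq\operatorname{supp}f\setminus K$ so large that $f_0=1_F\cdot f$ satisfies
$$
c:=N(f_0)-N(f-f_0)>0 .
$$
Take $u$ from Lemma 2. The points $puy$, for $p\in\beta S$ and $y\in F$, are all distinct. In particular, each $uy$ is right cancellable, so by (1) we have $puy\notin K$ exactly when $p\notin K$. Hence $N(huf_0)=N(h)N(f_0)$ for every $h\in\ell^1(\beta S)$. The triangle inequality now gives
$$
N(huf)\ \ge\ N(h)N(f_0)-N(h)N(f-f_0)\ =\ c\,N(h).
$$
Iterating from the point mass $h=x$, for which $N(x)=1$, we obtain
$$
\|(uf)^n\|\ \ge\ N\big(x(uf)^n\big)\ \ge\ c^n\qquad(n\ge1).
$$
But $u\in S^*$, so $uf\in J$. This contradicts (C).

**Step 2: $J\subseteq I$.** Let $f\in J$ and $p,q\in K$. Then $h=pfq$ belongs to $J$ and is supported in the group $H=p(\beta S)q\subseteq K$. We show that $h=0$ by the usual argument for semisimplicity of group algebras.

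Let $e$ be the identity of $H$, and let $\tilde b(t)=\overline{b(t^{-1})}$ be the involution of $\ell^1(H)$. For every $b\in\ell^1(H)$,
$$
(\tilde b\,b)(e)=\sum_{t\in H}|b(t)|^2\ \ge\ |b(e)|^2. \tag{2}
$$
The element $k=\tilde h h$ lies in $J$, and all its powers are self-adjoint. Repeated use of (2) gives
$$
\|k^{2^n}\|\ \ge\ k^{2^n}(e)\ \ge\ k(e)^{2^n}.
$$
By (C), $k(e)=0$. Since $k(e)=\sum_t|h(t)|^2$, we get $h=0$. Together with Step 1, this shows that $f\in I$.

**Step 3: $I\subseteq J$ and $I^3=0$.** The subspace $I$ is an ideal of $A$. Indeed, if $f\in I$ and $g\in A$, then $gf$ is supported in $K$, and for $p,q\in K$ we have
$$
p(gf)q=\sum_t g(t)\,(pt)fq=0,
$$
because each $pt$ lies in $K$. The argument for $fg$ is symmetric. For $f_1,f_2,f_3\in I$,
$$
f_1f_2f_3=\sum_{p,q\in K}f_1(p)f_3(q)\;pf_2q=0 .
$$
So $I$ is a nilpotent ideal, and $I\subseteq J$ by (C).

Thus $J=I$ and $J^3=0$. If $f\in J$ and $g\in A$, then $gf\in J$, so $(gf)^3=0$. ∎
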